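\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\On}{\mathsf{On}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\coH}{\mathrm{coH}}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title{Hyperations and cohyperations through common fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyperations and cohyperations, due to Fern\'andez-Duque and Joosten, iterate
normal and initial ordinal functions transfinitely. We give short proofs of
their basic theorems from one observation. At an indecomposable exponent, the
hyperation enumerates the common fixed points of the earlier iterates, while the
cohyperation sends an ordinal to the position of the common fixed point that it
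eventually reaches.

The theorems on the existence of hyperations and on their inversion are obtained
in full. The theorem that the recursive cohyperation of every initial function
$f$ is pointwise maximal is false as stated, even for the end-logarithm. We prove
it for every $f$ for which it is true: these are the functions that are monotone
below the order type of their fixed points. With lexicographic in place of
pointwise maximality, we prove it for all initial functions.
\end{abstract}

\section{Introduction}

Cantor's epsilon numbers are the ordinals left in place by
$\alpha\mapsto\omega^\alpha$. Veblen \cite{Veblen} saw that the passage from a
function to its fixed points can be repeated indefinitely. Starting from any
normal\footnote{A function on the class $\On$ of ordinals is \emph{normal} if it
is strictly increasing and continuous, and \emph{initial} if the image of each
initial segment is an initial segment.} function $f_0=f$, he let $f_\rho$, for
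$\rho>0$, enumerate the common fixed points of the $f_\delta$ with
$\delta<\rho$.

The index in Veblen's progression does not count applications of $f$.
Fern\'andez-Duque and Joosten \cite{FJ} introduced two kinds of families in
which it does. The \emph{hyperation} of a normal function is the pointwise least
family of normal functions with $f^0=\id$, $f^1=f$ and
$f^{\xi+\zeta}=f^\xi f^\zeta$. The \emph{cohyperation} of an initial function is
the pointwise greatest family of initial functions with $f^0=\id$, $f^1=f$ and
$f^{\xi+\zeta}=f^\zeta f^\xi$. Their theory rests on three
statements.\footnote{References to \cite{FJ} are to the arXiv version.}
\begin{enumerate}
\item[(A)] Every normal function has a hyperation, which is given by an explicit
recursion and satisfies $f^{\omega^\rho}=f_\rho$
\cite[Theorem 4.6, Lemma 4.9]{FJ}.
\item[(B)] Every initial function has a cohyperation, namely a recursively
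defined family $\coH'[f]$ \cite[Theorem 7.10]{FJ}.
\item[(C)] If $g$ is a left adjoint of $f$, then $g^\xi$ is a left adjoint of
$f^\xi$ for all $\xi$ \cite[Theorem 9.1]{FJ}.
\end{enumerate}

The proofs in \cite{FJ}, which are the only ones we know, work from recursions
that produce one value at a time. Each property then calls for a nested
induction on the exponent and the argument, divided into cases according to the
clause that applies. We instead define each new function at once. If
$\Lambda=\omega^\rho>1$ and $C$ is the class of common fixed points of the
$f^\eta$ with $\eta<\Lambda$, we put
\[
f^\Lambda\alpha=
\begin{cases}
\text{the element of $C$ in position $\alpha$}&\text{(hyperations),}\\[2pt]
\text{the position of $\min_{\eta<\Lambda}f^\eta\alpha$ in $C$}
&\text{(cohyperations).}
\end{cases}
\]
Minimality becomes an inclusion between two classes, maximality at $\Lambda$
takes one chain of inequalities, and (C) holds because both constructions use
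the same $C$.

Statement (B), which \cite{FJ} calls its main theorem, cannot be proved as it
stands: the end-logarithm $\ell$ has no pointwise greatest family of iterates
(Example \ref{ex:log}). We prove that $\coH'[f]$ is always the
\emph{lexicographically} greatest family (Theorem \ref{thm:cohyp}), and we
determine exactly when it is pointwise greatest (Theorem \ref{thm:pointwise}).
Statements (A) and (C) are proved without any added hypothesis (Theorems
\ref{thm:hyp} and \ref{thm:inverse}).

Both formulas above have antecedents. The first is derived in
\cite[Section 4.2]{FJ}, after hyperations have been shown to exist. For
$f=\ell$, the second is equivalent to an identity of Fern\'andez-Duque
\cite[Lemma 4.4]{Poly}, who deduces it from (C). What we add is that the second
formula makes sense for every initial function, and that taking the formulas as
definitions removes most of the work. The extension along Cantor normal forms
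and the use of the least value of $f^\eta\alpha$ also come from \cite{FJ}. No
result of these papers is assumed below.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:arith} fixes notation and
reduces additivity to the powers of $\omega$. Section \ref{sec:hyp} proves (A).
Section \ref{sec:initial} contains two elementary facts on initial functions and
left adjoints. Section \ref{sec:cohyp} treats (B), and Section \ref{sec:inverse}
proves (C).

\section{Ordinal arithmetic}\label{sec:arith}

All functions go from $\On$ to $\On$. Juxtaposition is composition, $f\leq g$ is
meant pointwise, and \emph{monotone} means non-decreasing. We write $\otp X$ for
the order type of a set $X$ of ordinals. The \emph{position} of $\alpha$ in a
class $C$ containing it is $\otp(C\cap[0,\alpha))$.

We use a few textbook facts \cite{Jech}. A strictly increasing function is
$\geq\id$. Normal functions are closed under composition and preserve suprema of
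non-empty sets, and the increasing enumeration of a closed unbounded class is
normal.

Throughout, $\Lambda$ denotes an ordinal $\omega^\rho$ with $\rho>0$. Thus
$\eta+\zeta<\Lambda$ and $\eta+\Lambda=\Lambda$ for $\eta,\zeta<\Lambda$. Any
other $\xi>1$ is a sum $\gamma+\delta$ with $\gamma,\delta<\xi$, where $\gamma$
is the leading term of the Cantor normal form of $\xi$.

A family $\langle u^\xi\rangle$ with $u^0=\id$ is \emph{right additive} if
$u^{\xi+\zeta}=u^\xi u^\zeta$ for all indices $\xi,\zeta$, and \emph{left
additive} if $u^{\xi+\zeta}=u^\zeta u^\xi$. The following is a form of
\cite[Lemmas 4.4 and 7.3]{FJ}.

\begin{lemma}\label{lem:cnf}
Let $\langle u_\delta\rangle_{\delta<\rho}$ be functions, and write each
$\xi<\omega^\rho$ in Cantor normal form as
$\omega^{\delta_1}+\dots+\omega^{\delta_n}$.
\begin{enumerate}
\item If $u_\delta u_\gamma=u_\gamma$ whenever $\delta<\gamma<\rho$, then the
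family $u^\xi=u_{\delta_1}\cdots u_{\delta_n}$ is right additive.
\item If $u_\gamma u_\delta=u_\gamma$ whenever $\delta<\gamma<\rho$, then the
family $u^\xi=u_{\delta_n}\cdots u_{\delta_1}$ is left additive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta>0$ have leading term $\omega^\gamma$. The normal form of $\xi+\zeta$
is obtained by concatenating those of $\xi$ and $\zeta$ and erasing the terms of
$\xi$ below $\omega^\gamma$. In $u^\xi u^\zeta$ the corresponding factors stand
immediately to the left of $u_\gamma$, which absorbs them one by one. This
proves the first claim. Reversing all products gives the second.
\end{proof}

So we may build a right additive family by choosing $f^1$ and then, at each
$\Lambda$ in turn, a function $f^\Lambda$ with $f^\eta f^\Lambda=f^\Lambda$ for
all $\eta<\Lambda$. The lemma supplies the other exponents. For a left additive
family the condition is $f^\Lambda f^\eta=f^\Lambda$.\footnote{In both of our
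constructions, whether $f^\xi\alpha=\beta$ depends only on the graphs of the
earlier functions restricted to ordinals $\leq\max(\alpha,\beta)$. The
recursions can therefore be carried out on sets.}

\section{Hyperations}\label{sec:hyp}

\begin{definition}[\cite{FJ}]
A \emph{weak hyperation} of a normal function $f$ is a right additive family
$\langle g^\xi\rangle_{\xi\in\On}$ of normal functions with $g^1=f$. A weak
hyperation $\langle f^\xi\rangle$ is \emph{the hyperation} $\Hyp[f]$ if
$f^\xi\leq g^\xi$ for all $\xi$ and all weak hyperations $\langle g^\xi\rangle$
of $f$.
\end{definition}

We begin with the classical argument for the existence of fixed points.

\begin{lemma}\label{lem:up}
Let $\langle f^\eta\rangle_{\eta<\Lambda}$ be a right additive family of normal
functions and $C$ its class of common fixed points. Then $C$ is closed and
unbounded, and its least element $\geq\alpha$ is
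$\sup_{\eta<\Lambda}f^\eta\alpha$.
\end{lemma}

\begin{proof}
The class $C$ is closed by continuity. Let $\sigma\geq\alpha$ be the supremum.
For $\zeta<\Lambda$ we have
$\sigma\leq f^\zeta\sigma=\sup_{\eta<\Lambda}f^{\zeta+\eta}\alpha\leq\sigma$, so
$\sigma\in C$. If $\alpha\leq\beta\in C$, then
$f^\eta\alpha\leq f^\eta\beta=\beta$ for all $\eta<\Lambda$, so
$\sigma\leq\beta$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Each normal function $f$ has exactly one hyperation $\langle f^\xi\rangle$. It
satisfies $f^{\omega^\rho}=f_\rho$ for all $\rho$, and it is determined by the
recursion
\begin{enumerate}
\item $f^0=\id$, $f^1=f$, and $f^{\omega^\rho+\xi}=f^{\omega^\rho}f^\xi$ for
$0<\xi<\omega^\rho+\xi$;
\item $f^\Lambda0=\sup_{\eta<\Lambda}f^\eta0$;
\item $f^\Lambda(\alpha+1)=\sup_{\eta<\Lambda}f^\eta(f^\Lambda(\alpha)+1)$;
\item $f^\Lambda\alpha=\sup_{\beta<\alpha}f^\Lambda\beta$ for limit $\alpha$.
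\end{enumerate}
\end{theorem}

\begin{proof}
Put $f^1=f$, and let $f^\Lambda$ enumerate the class $C$ of common fixed points
of the $f^\eta$ with $\eta<\Lambda$. This function is normal by Lemma
\ref{lem:up}, and $f^\eta f^\Lambda=f^\Lambda$ for $\eta<\Lambda$. Thus Lemma
\ref{lem:cnf} yields a weak hyperation. Clause 1 holds by construction, Clauses
2 and 3 by Lemma \ref{lem:up}, and Clause 4 by normality. Each $f^\eta$ with
$\eta<\omega^\rho$ is a composite of functions $f^{\omega^\delta}$ with
$\delta<\rho$, so $C$ is also the class of common fixed points of the latter.
Hence the $f^{\omega^\rho}$ satisfy Veblen's definition of the $f_\rho$.

Let $\langle g^\xi\rangle$ be any weak hyperation of $f$. We show
$f^\xi\leq g^\xi$ by induction on $\xi$. This is clear for $\xi\leq1$, and it
passes to sums because the functions are monotone. For $\xi=\Lambda$, any value
$\beta$ of $g^\Lambda$ satisfies
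\[
\beta\leq f^\eta\beta\leq g^\eta\beta=\beta\qquad(\eta<\Lambda),
\]
since $g^\eta g^\Lambda=g^\Lambda$. So $g^\Lambda$ enumerates a subclass of $C$.
That is, $g^\Lambda=f^\Lambda k$ with $k$ strictly increasing, and therefore
$g^\Lambda\geq f^\Lambda$. Finally, a pointwise least family is unique.
\end{proof}

The suprema in the recursion are the limits used in \cite{FJ}, since
$f^{\eta+\zeta}=f^\eta f^\zeta\geq f^\eta$.

\section{Initial functions and left adjoints}\label{sec:initial}

Composites of initial functions are clearly initial. We need only one further
property.

\begin{lemma}\label{lem:initial}
If $f$ is initial, then
$f\alpha\leq\sup_{\beta<\alpha}(f(\beta)+1)\leq\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
If $\sigma$ is the supremum, then $f$ maps $[0,\alpha)$ onto $[0,\sigma)$. The
image $[0,\sigma)\cup\{f\alpha\}$ of $[0,\alpha]$ is also an initial segment, so
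$f\alpha\leq\sigma$. The second inequality follows from the first by induction.
\end{proof}

In the terminology of \cite{FJ}, $g$ is a \emph{left adjoint} of a normal
function $f$ if $gf=\id$ and $\alpha<f\beta$ always implies $g\alpha<\beta$.

\begin{lemma}\label{lem:adjoint}
A function $g$ is a left adjoint of a normal function $f$ if and only if
\[
gf=\id\quad\text{and}\quad fg\leq\id.
\]
In that case $g$ is initial and has the same fixed points as $f$.
\end{lemma}

\begin{proof}
For a left adjoint, $\alpha<fg\alpha$ would give $g\alpha<g\alpha$. Conversely,
if $fg\leq\id$, then $\alpha<f\beta$ gives $fg\alpha<f\beta$ and hence
$g\alpha<\beta$.

If $\beta<g\alpha$, then $\beta=g(f\beta)$ with $f\beta<fg\alpha\leq\alpha$, so
$g$ is initial. If $f\alpha=\alpha$, then $g\alpha=gf\alpha=\alpha$. If
$g\alpha=\alpha$, then $\alpha\leq f\alpha=fg\alpha\leq\alpha$.
\end{proof}

\begin{example}\label{ex:adjoint}
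Let $L\alpha$ and $\ell\alpha$ be the first and the last exponent in the Cantor
normal form of $\alpha$, with $L0=\ell0=0$. Both satisfy the conditions of Lemma
\ref{lem:adjoint} for the normal function $e\beta=-1+\omega^\beta$. So both are
initial, and their fixed points are $0$ and the epsilon numbers.
\end{example}

\section{Cohyperations}\label{sec:cohyp}

\begin{definition}
A \emph{weak cohyperation} of an initial function $f$ is a left additive family
$\langle g^\xi\rangle_{\xi\in\On}$ of initial functions with $g^1=f$. A weak
cohyperation $\langle f^\xi\rangle$ is
\begin{enumerate}
\item \emph{pointwise greatest} if every weak cohyperation
$\langle g^\xi\rangle$ of $f$ satisfies $g^\xi\leq f^\xi$ for all $\xi$;
\item \emph{lexicographically greatest} if every other weak cohyperation
$\langle g^\xi\rangle$ of $f$ satisfies $g^\xi\leq f^\xi$ for the least $\xi$
with $g^\xi\neq f^\xi$.
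\end{enumerate}
\end{definition}

The first condition is the definition of \emph{the cohyperation} in \cite{FJ}.
It implies the second, and at most one family satisfies the second.

\subsection{The construction}

The next lemma is the counterpart of Lemma \ref{lem:up}.

\begin{lemma}\label{lem:down}
Let $\langle f^\eta\rangle_{\eta<\Lambda}$ be a left additive family of initial
functions and $C$ its class of common fixed points. Put
\begin{equation}\label{eq:def}
r\alpha=\min_{\eta<\Lambda}f^\eta\alpha,\qquad
f^\Lambda\alpha=\otp\bigl(C\cap[0,r\alpha)\bigr).
\end{equation}
Then $r\alpha\in C$, the function $f^\Lambda$ is initial,
$f^\Lambda f^\eta=f^\Lambda$ for all $\eta<\Lambda$, and
\begin{equation}\label{eq:sup}
f^\Lambda\alpha=\sup_{\beta<r\alpha}\bigl(f^\Lambda(\beta)+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $f^{\eta+\zeta}\alpha=f^\zeta f^\eta\alpha\leq f^\eta\alpha$, the sequence
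$\langle f^\eta\alpha\rangle_{\eta<\Lambda}$ is non-increasing, and so it equals
$r\alpha$ from some point on. Taking $\eta$ large in
$f^\zeta f^\eta\alpha=f^{\eta+\zeta}\alpha$ gives $f^\zeta r\alpha=r\alpha$, so
$r\alpha\in C$. Taking $\zeta$ large instead gives $rf^\eta\alpha=r\alpha$, so
$f^\Lambda f^\eta=f^\Lambda$.

As $r\leq\id$ and $r$ fixes each point of $C$, it maps $[0,\gamma)$ onto
$C\cap[0,\gamma)$. Hence $f^\Lambda$ maps $[0,\gamma)$ onto the ordinals below
$\otp(C\cap[0,\gamma))$. Thus $f^\Lambda$ is initial, and the case
$\gamma=r\alpha$ gives \eqref{eq:sup}.
\end{proof}

Given an initial $f$, put $f^1=f$ and define each $f^\Lambda$ by
\eqref{eq:def}. By Lemmas \ref{lem:cnf} and \ref{lem:down}, this produces a weak
cohyperation of $f$. For the rest of this section, $\langle f^\xi\rangle$
denotes this family.

\subsection{Maximality}

The estimates made separately for Clauses 5 and 6 in the proof of
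\cite[Theorem 7.10]{FJ} now merge into one.

\begin{lemma}\label{lem:compare}
If $\langle g^\xi\rangle$ is a weak cohyperation of $f$ and
$g^\eta\leq f^\eta$ for all $\eta<\Lambda$, then $g^\Lambda\leq f^\Lambda$.
\end{lemma}

\begin{proof}
Assume inductively that $g^\Lambda\beta\leq f^\Lambda\beta$ for $\beta<\alpha$.
Choose $\eta<\Lambda$ with $f^\eta\alpha=r\alpha$. Then
$g^\eta\alpha\leq r\alpha\leq\alpha$, so Lemma \ref{lem:initial} and
\eqref{eq:sup} give
\[
g^\Lambda\alpha=g^\Lambda g^\eta\alpha
\leq\sup_{\beta<g^\eta\alpha}\bigl(g^\Lambda(\beta)+1\bigr)
\leq\sup_{\beta<r\alpha}\bigl(f^\Lambda(\beta)+1\bigr)
=f^\Lambda\alpha.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cohyp}
For every initial function $f$, the family $\langle f^\xi\rangle$ is the
lexicographically greatest weak cohyperation of $f$. It equals the recursive
cohyperation $\coH'[f]$ of \cite{FJ}, which is defined by the following clauses,
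where $\eta^*$ is the least $\eta<\Lambda$ minimizing $f^\eta\alpha$:
\begin{enumerate}
\item $f^0=\id$, $f^1=f$, $f^\xi0=0$, and
$f^{\omega^\rho+\xi}=f^\xi f^{\omega^\rho}$ for $0<\xi<\omega^\rho+\xi$;
\item $f^\Lambda\alpha=f^\Lambda f^{\eta^*}\alpha$ if $\eta^*>0$;
\item $f^\Lambda\alpha=\sup_{\beta<\alpha}(f^\Lambda(\beta)+1)$ if $\eta^*=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first exponent at which two weak cohyperations of $f$ differ is neither
$0$, nor $1$, nor a sum of two smaller ordinals. So it is some $\Lambda$, and
Lemma \ref{lem:compare} gives the first claim.

Clauses 1 and 2 hold in any weak cohyperation. Clause 3 is \eqref{eq:sup}, since
$\eta^*=0$ means $r\alpha=\alpha$. The clauses have only one solution, because
they compute each value from values with a smaller exponent, or with the same
exponent and a smaller argument.
\end{proof}

In particular, if $f$ has a pointwise greatest weak cohyperation, it is
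$\coH'[f]$. To say when this happens, let $I$ be the range of $f^\omega$. By
\eqref{eq:def}, $I$ is the initial segment of $\On$, possibly all of it, that is
order-isomorphic to the class of fixed points of $f$.

\begin{theorem}\label{thm:pointwise}
Let $f$ be initial. If $f$ is monotone on $I$, then $\coH'[f]$ is its pointwise
greatest weak cohyperation. Otherwise $f$ has no pointwise greatest weak
cohyperation.
\end{theorem}

\begin{proof}
Suppose that $f$ is monotone on $I$. Every $f^\xi$ maps $I$ into $I$, as
$f^\xi\leq\id$. Every $f^\xi$ is also monotone on $I$, since this property is
preserved by composition and by both operations in \eqref{eq:def}.

Given a weak cohyperation $\langle g^\xi\rangle$ of $f$, we show
$g^\xi\leq f^\xi$ by induction on $\xi$. Equality holds for finite $\xi$, and
Lemma \ref{lem:compare} covers $\xi=\Lambda$. Otherwise $\xi=\gamma+\delta$ with
$\omega\leq\gamma<\xi$ and $\delta<\xi$. Then
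$g^\gamma\alpha\leq f^\gamma\alpha\leq f^\omega\alpha\in I$, and so
\[
g^\xi\alpha=g^\delta g^\gamma\alpha\leq f^\delta g^\gamma\alpha
\leq f^\delta f^\gamma\alpha=f^\xi\alpha.
\]

Now suppose that $\beta<\gamma=f^\omega\alpha$ and $f\beta>f\gamma$. The
function $h(x)=\min(f^\omega x,\beta)$ is initial and satisfies $hf=h$. Take
$u_0=f$, $u_1=h$, and $u_\delta$ constantly $0$ for $\delta\geq2$. The second
part of Lemma \ref{lem:cnf} gives a weak cohyperation $\langle u^\xi\rangle$ of
$f$, and
\[
u^{\omega+1}\alpha=fh\alpha=f\beta>f\gamma=f^{\omega+1}\alpha.
\]
So $\coH'[f]$ is not pointwise greatest, and by Theorem \ref{thm:cohyp} no other
family is.
\end{proof}

\begin{example}\label{ex:log}
The function $L$ is monotone, so statement (B) holds for it. For $\ell$ we have
$I=\On$ by Example \ref{ex:adjoint}, while $\ell\omega=1>0=\ell(\omega+1)$. So
(B) fails for $\ell$. Explicitly, $\ell^\omega\varepsilon_{\omega+1}=\omega+1$,
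and the weak cohyperation above with $u^\omega=\min(\ell^\omega,\omega)$ has
\[
u^{\omega+1}\varepsilon_{\omega+1}=\ell\omega=1,\qquad
\ell^{\omega+1}\varepsilon_{\omega+1}=\ell(\omega+1)=0.
\]
\end{example}

The gap in the proof of \cite[Theorem 7.10]{FJ} is in the case of its Clause 4.
There the exponent is written as $\xi'+\omega^\rho$, and
\cite[Lemma 7.9]{FJ} is applied to $f^{\omega^\rho}$. That lemma needs $\rho>0$.
For $\rho=0$ it would say that $f$ is strictly increasing.

\section{Inverting hyperations}\label{sec:inverse}

A left adjoint $g$ is initial by Lemma \ref{lem:adjoint}, so $\coH'[g]$ is
defined. We prove (C) for this family. By Theorem \ref{thm:cohyp}, this covers
the pointwise greatest weak cohyperation whenever there is one.

\begin{theorem}\label{thm:inverse}
Let $g$ be a left adjoint of a normal function $f$, and let
$\langle f^\xi\rangle=\Hyp[f]$ and $\langle g^\xi\rangle=\coH'[g]$. For every
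$\xi$, the function $g^\xi$ is a left adjoint of $f^\xi$.
\end{theorem}

\begin{proof}
We verify the conditions of Lemma \ref{lem:adjoint} by induction on $\xi$. They
hold for $\xi\leq1$. They pass from $\gamma$ and $\delta$ to $\gamma+\delta$,
since
\[
g^\delta g^\gamma f^\gamma f^\delta=\id,\qquad
f^\gamma f^\delta g^\delta g^\gamma\leq f^\gamma g^\gamma\leq\id.
\]
Let $\xi=\Lambda$. For $\eta<\Lambda$, the functions $f^\eta$ and $g^\eta$ have
the same fixed points, by the induction hypothesis and Lemma \ref{lem:adjoint}.
So both families give the same class $C$. Now $f^\Lambda$ enumerates $C$, and
$g^\Lambda\alpha$ is the position in $C$ of
$r\alpha=\min_{\eta<\Lambda}g^\eta\alpha$. Hence
$f^\Lambda g^\Lambda=r\leq\id$. Since $r$ fixes each point of $C$, we also have
$g^\Lambda f^\Lambda=\id$.
\end{proof}

By Example \ref{ex:adjoint}, both $L^\xi$ and $\ell^\xi$ are therefore left
adjoints of $e^\xi$.

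\section*{Concluding remarks}

The hyperlogarithms $\ell^\xi$ are introduced through pointwise maximality in
later work on provability logic \cite{Poly,AF,Aguilera}. By Example
\ref{ex:log}, no family meets that definition literally. Replacing ``pointwise''
with ``lexicographically'' gives the intended functions, by Theorem
\ref{thm:cohyp}. They are initial and left additive, obey the recursion of
\cite{FJ}, and are left adjoint to the hyperexponentials $e^\xi$, so arguments
that rely on these properties are unaffected.

\end{document}
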